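\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\Past}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\par\nopagebreak\smallskip\noindent\ignorespaces}

\title{On slow convergence in limit theorems for martingale difference sequences: an elementary construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be an ergodic automorphism of a Lebesgue space with positive entropy. El Machkouri and Voln\'y proved that $T$ carries a strong martingale difference sequence with values in $\{-1,0,1\}$ for which the local limit theorem fails and convergence in the central limit theorem is as slow as one likes. Their proof rests on Sinai's factor theorem. We give a short proof from first principles: we first choose the set where the function is non-zero, and then produce its signs by a fair game. We also give short proofs of their results for sequences with densities and for strongly mixing sequences.
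\end{abstract}

\section{Introduction}

Let $T$ be an invertible measure preserving transformation of a Lebesgue probability space $(\Omega,\F,\mu)$. A function $f$ on $\Omega$ defines a stationary process $(f\circ T^k)$, with partial sums
\[
S_n(f)=f+f\circ T+\dots+f\circ T^{n-1}.
\]
Suppose that $f$ is bounded, centred, integer valued and not constant. If the process is independent, the error in the central limit theorem is $O(n^{-1/2})$ by the Berry--Esseen theorem, and Gnedenko's local limit theorem gives $\mu(S_n(f)=0)=O(n^{-1/2})$ (see \cite{Petrov}). For ergodic martingale differences the central limit theorem remains true, by Billingsley \cite{Bil} and Ibragimov \cite{Ibr}. El Machkouri and Voln\'y \cite[Theorem 1]{EV} showed that both estimates are lost. In every ergodic system of positive entropy, the two quantities can tend to zero arbitrarily slowly.

They multiply an i.i.d.\ sequence by an independent indicator which vanishes on a union of almost invariant sets. These sets come from a theorem of del Junco and Rosenblatt \cite{dJR}. The i.i.d.\ sequence, together with an aperiodic factor independent of it, comes from a lemma of Lesigne and Voln\'y \cite[Lemma 3.8]{LV}. Behind that lemma stands the following result (compare \cite{DV}, where the splitting is derived from it and from Ornstein's isomorphism theorem).

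\medskip\noindent
\textbf{Theorem A (Sinai \cite{Sinai}).} \emph{If an ergodic system has entropy $h>0$ and $p$ is a discrete distribution of entropy at most $h$, then there is a function $g$ such that $(g\circ T^k)_{k\in\Z}$ is i.i.d.\ with distribution $p$.}
\medskip

One can trim this proof by applying Theorem A to a product distribution and by using Rokhlin towers for the almost invariant sets. But Theorem A, which carries nearly all of the difficulty, remains. Its classical proofs are approximation arguments built on the Rokhlin lemma and the Shannon--McMillan--Breiman theorem; see the introduction of \cite{Seward} for a survey. We know of no earlier proof of \cite[Theorem 1]{EV} that avoids it.

Here we prove that theorem without constructing any Bernoulli factor. We use only the definition of ergodicity, conditional expectation and the elementary properties of Shannon entropy. The point is that $f$ may be supported on a very small set $B$, so that only one fair sign is needed for each visit to $B$. At each visit a gambler starts with fortune $0$. He makes fair bets on an unpredictable binary process until his fortune is $\pm1$. Only one gambler bets at a time, so products of fortunes are martingales, and this gives exact independence with no approximation. Since visits are rare, every gambler finishes.

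Making $f$ vanish on almost invariant sets is the idea of \cite{EV}. The stakes are those of bold play (Dubins and Savage \cite{DS}), used here much like the interval algorithm of Han and Hoshi \cite{HH}. Priority for the latest arrival goes back to Meshalkin's code \cite{Mesh}. The closest construction we know is that of Harvey, Holroyd, Peres and Romik \cite{HHPR}, in which simulators started at markers compete for the bits of a Bernoulli or Markov source. The martingale argument is what lets us treat an arbitrary source of positive entropy.

The main theorem is proved completely in Section 3.1. Sections 3.2 and 3.3 treat the two companion theorems of \cite{EV}.

\section{Main results}

As in \cite{EV}, the process $(f\circ T^k)$ is a \emph{strong martingale difference sequence} if
\[
E\big(f\circ T^k\mid \sigma(f\circ T^j;\ j\ne k)\big)=0\quad\text{a.s. for every }k.
\]
We let the indices run over $\Z$, which only strengthens the condition. We write $\sigma^2=E(f^2)$, we denote by $\Phi$ the standard normal distribution function, and we put
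\[
F_n(f,x)=\mu\big(S_n(f)\le x\sigma\sqrt n\big).
\]
In all three theorems, $(a_n)$ is a given sequence of positive numbers decreasing to zero.

\begin{theorem}\label{t1}
If $(\Omega,\F,\mu,T)$ is ergodic and of positive entropy, then there is a function $f:\Omega\to\{-1,0,1\}$, taking each value with positive probability, such that
\begin{itemize}
\item $(f\circ T^k)$ is a strong martingale difference sequence;
\item for all sufficiently large $n$,
\begin{equation}\label{main}
\mu(S_n(f)=0)\ge a_n
\qquad\text{and}\qquad
\sup_{x\in\R}|F_n(f,x)-\Phi(x)|\ge \frac{a_n}2 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1]{EV}, where \eqref{main} is stated along a subsequence. Replacing $a_n$ by $\max(a_n,(n+1)^{-1/4})$, we get $\sqrt n\,\mu(S_n(f)=0)\to\infty$, so the local limit theorem fails.
\end{remark}

The next statement is \cite[Theorem 2]{EV}.

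\begin{theorem}\label{t2}
If $(\Omega,\F,\mu,T)$ is ergodic and of infinite entropy, then for every $L>0$ there is a bounded function $f$ such that
\begin{itemize}
\item $f$ has a bounded density, and every $S_n(f)$ has a density;
\item $(f\circ T^k)$ is a strong martingale difference sequence;
\item for some integers $n_k\uparrow\infty$ and positive numbers $\rho_k\to0$, and for all $k$,
\begin{equation}\label{dens}
\mu\big(|S_{n_k}(f)|\le\rho_k\sigma\sqrt{n_k}\big)\ge L\rho_k
\qquad\text{and}\qquad
\sup_{x\in\R}|F_{n_k}(f,x)-\Phi(x)|\ge a_{n_k}.
\end{equation}
\end{itemize}
\end{theorem}

Let $\alpha(n)$ be the supremum of $|\mu(U\cap V)-\mu(U)\mu(V)|$ over $U\in\sigma(f\circ T^j;\,j\le0)$ and $V\in\sigma(f\circ T^j;\,j\ge n)$. The process is \emph{strongly mixing} if $\alpha(n)\to0$. Our last statement contains \cite[Theorem 3]{EV}.

\begin{theorem}\label{t3}
Every non-atomic Lebesgue space carries an automorphism $T$ and a function $f$ for which the conclusions of Theorem \ref{t1} hold and $(f\circ T^k)$ is strongly mixing.
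\end{theorem}

\section{Proofs}

Throughout, we fix integers $1\le n_0<n_1<\cdots$ such that
\begin{equation}\label{nk}
a_{n_k}\le\varepsilon_k/4,\qquad\text{where }\varepsilon_k=2^{-k-3}.
\end{equation}
Note that $\sum_{k\ge0}2\varepsilon_k=1/2$. A $\sigma$-algebra $\C\subset\F$ is \emph{invariant} if $T^{-1}\C=\C$. An example is $\sigma_T(v)=\sigma(v\circ T^j;\,j\in\Z)$, for any measurable function $v$.

\subsection{Proof of Theorem \ref{t1}}

Let $\C$ be invariant. We call $f:\Omega\to\{-1,0,1\}$ \emph{fair over} $\C$ if $\{f\ne0\}\in\C$ and
\begin{equation}\label{fair}
E\Big(\prod_{t\in J}f\circ T^t\,\Big|\,\C\Big)=0\quad\text{for every finite non-empty }J\subset\Z.
\end{equation}
In that case $X_j=f\circ T^j$ is a strong martingale difference sequence. Indeed, any function of finitely many $X_j$, $j\ne k$, is a linear combination of monomials $\prod_jX_j^{e_j}$ with $e_j\in\{0,1,2\}$. Since each $X_j^2$ is $\C$-measurable, \eqref{fair} shows that $X_k$ is orthogonal to all these monomials.

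For $A\in\F$ put
\[
x_n=\ind_A\circ T^n,\qquad \Past_n=\C\vee\sigma(x_j;\,j\le n),\qquad q_n=E(x_n\mid\Past_{n-1})=q_0\circ T^n,
\]
and let
\[
\delta(A,\C)=E\min(q_0,1-q_0).
\]
This is the error probability of the best prediction of $x_0$ from its past and $\C$.

\begin{lemma}\label{signs}
Let $T$ be ergodic. If $B\in\C$ and $\mu(B)<\delta(A,\C)$, then there is a function $f$, fair over $\C$, with $|f|=\ind_B$.
\end{lemma}

\begin{proof}
For $|y|<1$ and $0\le q\le1$ define the stake
\[
c(y,q)=\min\Big(\frac{1-y}{1-q},\ \frac{1+y}{q}\Big)\le4,
\]
where a fraction with denominator zero is $+\infty$. The two numbers $y+c(y,q)(x-q)$, $x\in\{0,1\}$, lie in $[-1,1]$, and at least one of them is $\pm1$.

We define the fortune $M_{t,n}$ of gambler $t\in\Z$ at time $n\in\Z$. Put $M_{t,n}=0$ for $n<t$. Call $t$ \emph{active} at time $n$ if $t\le n$, $T^t\omega\in B$ and $|M_{t,n-1}|<1$. Say that $t$ \emph{plays} at time $n$ if it is the largest active index. For $n\ge t$ put
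\[
M_{t,n}=\begin{cases}
M_{t,n-1}+c(M_{t,n-1},q_n)(x_n-q_n)&\text{if $t$ plays at time $n$,}\\
M_{t,n-1}&\text{otherwise.}
\end{cases}
\]
The only fortunes involved on the right are the $M_{u,n-1}$ with $t\le u\le n$, so this is a definition by induction on $n-t$. By the same induction, $M_{t,n}$ is $\Past_n$-measurable, lies in $[-1,1]$, and equals $M_{0,n-t}\circ T^t$.

\emph{Every gambler finishes.} Let $Q_{t,n}=\{|M_{t,n-1}|<1=|M_{t,n}|\}$ be the event that $t$ finishes at time $n$. The sets $Q_{0,n}$ are disjoint subsets of $B$, and $Q_{t,0}=T^{-t}Q_{0,-t}$. Hence
\begin{equation}\label{transport}
\mu\Big(\bigcup_{t\le0}Q_{t,0}\Big)\le\sum_{n\ge0}\mu(Q_{0,n})\le\mu(B).
\end{equation}
Suppose that $W=B\setminus\bigcup_nQ_{0,n}$ has positive measure. By ergodicity, for almost every $\omega$ there is $t\le0$ with $T^t\omega\in W$, and this $t$ is active at time $0$. So almost surely somebody plays at time $0$. His index and his fortune before the bet are $\Past_{-1}$-measurable, and one of the two values of $x_0$ makes him finish. Given $\Past_{-1}$, he therefore finishes with probability at least $\min(q_0,1-q_0)$. The left side of \eqref{transport} is then at least $\delta(A,\C)>\mu(B)$, a contradiction. Thus $f=\lim_nM_{0,n}$ exists a.s., $|f|=\ind_B$, and $f\circ T^t=\lim_nM_{t,n}$.

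\emph{The signs are fair.} Let $J\subset\Z$ be finite and non-empty, and put $\Pi_n=\prod_{t\in J}M_{t,n}$. At most one factor changes at time $n$, so $\Pi_n-\Pi_{n-1}$ is $x_n-q_n$ times a bounded $\Past_{n-1}$-measurable function. Hence $E(\Pi_n\mid\C)$ does not depend on $n$. It is zero, because $\Pi_n=0$ for $n<\max J$. Letting $n\to\infty$ gives \eqref{fair}.
\end{proof}

The other two lemmas are standard, and we include their proofs. The first is a weak form of Pinsker's formula. For a finite valued function $u$, write $u_j=u\circ T^j$ and $h(u)=\lim_n\frac1nH(u_1,\dots,u_n)$, where $H$ is Shannon entropy. The entropy of $T$ is by definition $\sup_uh(u)$.

\begin{lemma}\label{entropy}
If $u$ and $v$ are finite valued, then
\[
h(u)\le H(v)+H\big(u\mid\sigma_T(v)\vee\sigma(u_j;\,j<0)\big).
\]
\end{lemma}

\begin{proof}
Apply the chain rule to the list $v_{1-m},\dots,v_{n+m},u_{1-m},\dots,u_n$. By stationarity,
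\[
H(u_1,\dots,u_n)\le(n+2m)H(v)+mH(u)+nH(u_0\mid v_{-m},\dots,v_m,u_{-m},\dots,u_{-1}).
\]
Divide by $n$, let $n\to\infty$, and then let $m\to\infty$ using martingale convergence.
\end{proof}

\begin{lemma}\label{sets}
Let $T$ be ergodic and let $\C$ be invariant and non-atomic. For every $k\ge0$ there is $D_k\in\C$ such that
\[
\mu(D_k)\ge\varepsilon_k\quad\text{and}\quad\mu(G_k)\le2\varepsilon_k,\qquad\text{where }G_k=\bigcup_{0\le i<n_k}T^iD_k .
\]
\end{lemma}

\begin{proof}
Take $V\in\C$ with $0<\mu(V)\le\varepsilon_k/n_k$ and put $V_m=\bigcup_{0\le i<m}T^iV$. By ergodicity, $\mu(V_m)\to1$. Let $D_k=V_m$ for the least $m$ with $\mu(V_m)\ge\varepsilon_k$. Then $G_k=V_{m-1+n_k}$ has measure at most $\mu(V_{m-1})+n_k\mu(V)\le2\varepsilon_k$.
\end{proof}

\step{The function $f$}
Choose a finite valued $u$ with $h(u)>0$. Entropy is subadditive, so $h(\ind_A)>0$ for some level set $A$ of $u$. An ergodic system with an atom consists of finitely many atoms of equal measure and has entropy zero. Hence $\F$ is non-atomic, and Lemma \ref{sets} gives sets $D_k,G_k\in\F$ with $\mu(\bigcup_kG_k)\le1/2$.

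Let $\eta(p)=-p\log p-(1-p)\log(1-p)$. Choose any set $B$ disjoint from $\bigcup_kG_k$ such that
\[
0<\mu(B)<1/2\qquad\text{and}\qquad2\eta(\mu(B))<h(\ind_A),
\]
and put $\C=\sigma_T(\ind_B)$. Lemma \ref{entropy} and the symmetry and concavity of $\eta$ (that is, Fano's inequality) give
\[
\eta(\mu(B))<h(\ind_A)-H(\ind_B)\le H(x_0\mid\Past_{-1})=E\,\eta\big(\min(q_0,1-q_0)\big)\le\eta\big(\delta(A,\C)\big).
\]
Since $\eta$ increases on $[0,1/2]$, we get $\mu(B)<\delta(A,\C)$. Let $f$ be given by Lemma \ref{signs}. It is fair over $\C$, so it generates a strong martingale difference sequence, and $\mu(f=1)=\mu(f=-1)=\mu(B)/2\in(0,1/4)$.

\step{The local limit theorem}
Let $n\ge n_0$, say $n_k\le n<n_{k+1}$. As $f$ vanishes on $G_{k+1}$, the sum $S_n(f)$ vanishes on $D_{k+1}$. By \eqref{nk},
\[
\mu(S_n(f)=0)\ge\varepsilon_{k+1}\ge a_{n_k}\ge a_n .
\]

\step{The rate in the central limit theorem}
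Thus $F_n(f,\cdot)$ jumps by at least $a_n$ at $0$. Its uniform distance from the continuous function $\Phi$ is therefore at least $a_n/2$. This proves Theorem \ref{t1}.\qed

\subsection{Proof of Theorem \ref{t2}}

As in \cite{EV}, we multiply an i.i.d.\ sequence supported away from zero by an independent weight with geometrically decreasing values. There the i.i.d.\ sequence comes from Thouvenot's relative Sinai theorem \cite{Thou}. The case we need follows from Lemma \ref{signs} by exhaustion.

\begin{lemma}\label{iid}
Let $T$ be ergodic and of infinite entropy. Let $v$ be finite valued, with $\C=\sigma_T(v)$ non-atomic. Then there is $g$ such that the sequence $(g\circ T^j)_{j\in\Z}$ is i.i.d., uniform on $[-1,-\frac12]\cup[\frac12,1]$, and independent of $\C$.
\end{lemma}

\begin{proof}
Among functions fair over $\C$, say that $\tilde s$ extends $s$ if $\tilde s=s$ on $\{s\ne0\}$. Start from the zero function. At step $j$, pass to an extension whose support has measure within $2^{-j}$ of the supremum over all extensions of the current function. The limit $s$ is fair over $\C$ by bounded convergence. An extension of $s$ is a candidate at every step, so its support cannot have larger measure than that of $s$.

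Suppose that $\mu(s=0)>0$. Put $\C'=\sigma_T(v,s)$ and take a finite valued $u$ with $h(u)>H(v,s)$. By Lemma \ref{entropy}, some level set $A$ of $u$ does not belong, modulo null sets, to $\C'\vee\sigma(u_j;\,j<0)$. Hence $\delta(A,\C')>0$. Choose $B\in\C$ inside $\{s=0\}$ with $0<\mu(B)<\delta(A,\C')$. Lemma \ref{signs} gives $s'$, fair over $\C'$, with $|s'|=\ind_B$. Expand $\prod_{t\in J}(s+s')\circ T^t$. Every term containing a factor $s'\circ T^t$ has mean zero given $\C'$, and the remaining term has mean zero given $\C$. So $s+s'$ is fair over $\C$ and extends $s$ with a larger support, a contradiction.

Thus $|s|=1$, and \eqref{fair} says that $(s\circ T^j)$ is a sequence of i.i.d.\ symmetric signs, independent of $\C$. Repeating the argument with $(v,s)$ in place of $v$, and so on, gives functions $s^{(0)},s^{(1)},\dots$ whose translates form one i.i.d.\ family of symmetric signs, independent of $\C$. Take $g=s^{(0)}\big(\frac34+\frac14\sum_{i\ge1}2^{-i}s^{(i)}\big)$.
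\end{proof}

Let $v$ be the indicator of a set of irrational measure. Then $\C=\sigma_T(v)$ is non-atomic, since otherwise it would consist of finitely many atoms of equal measure. Take $g$ from Lemma \ref{iid} and $D_k,G_k\in\C$ from Lemma \ref{sets}. Put $K=\max(16,6L)$, $d_k=\varepsilon_k/K$, and
\[
w(\omega)=\min\big(\{1\}\cup\{d_k:\omega\in G_k\}\big),\qquad f=wg .
\]
By the Borel--Cantelli lemma, the minimum is almost surely over a finite set. The variable $g\circ T^k$ is centred and independent of $\C\vee\sigma(g\circ T^j;\,j\ne k)$, so $f$ generates a strong martingale difference sequence.

\step{The densities}
Given $\C$, the sum $S_n(f)$ is a linear combination, with positive coefficients, of independent variables with densities. Its law is therefore absolutely continuous. The density of $f$ is
\[
x\mapsto\sum_d\frac{\mu(w=d)}{d}\,\ind_{\{d/2<|x|\le d\}},
\]
where $d$ runs through $1,d_0,d_1,\dots$. The terms have disjoint supports and $\mu(w=d_k)\le2\varepsilon_k=2Kd_k$, so this density is at most $2K$.

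\step{The local limit theorem}
We have $\sigma^2\ge\mu(w=1)E(g^2)\ge\frac12\cdot\frac7{12}>\frac14$. Put $\rho_k=4d_k$. On $D_k$ we have $w\circ T^i\le d_k$ for $0\le i<n_k$, hence $E(S_{n_k}(f)^2\mid\C)\le n_kd_k^2$. Chebyshev's inequality, applied conditionally on $\C$, gives
\[
\mu\big(|S_{n_k}(f)|\le\rho_k\sigma\sqrt{n_k}\big)\ge\tfrac34\mu(D_k)\ge\tfrac34\varepsilon_k=\tfrac{3K}{16}\rho_k\ge L\rho_k .
\]

\step{The rate in the central limit theorem}
The standard normal law gives $[-\rho_k,\rho_k]$ a mass of at most $\rho_k\le\varepsilon_k/4$. Comparing this with the last display, we find
\[
2\sup_x|F_{n_k}(f,x)-\Phi(x)|\ge\varepsilon_k/2\ge2a_{n_k},
\]
which completes \eqref{dens}.\qed

\subsection{Proof of Theorem \ref{t3}}

We erase random intervals from a sequence of signs, in a discrete version of Mandelbrot's random cutouts \cite{Man}. All non-atomic Lebesgue spaces are isomorphic, so we may take $T$ to be the shift on a product space with independent coordinates $s_j,R_j$, $j\in\Z$. Here the $s_j$ are symmetric signs, $\mu(R_j=2n_k)=\varepsilon_k/n_k$ for $k\ge0$, and $R_j=0$ with the remaining probability. Put
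\[
B=\{R_{-i}<i\text{ for all }i\ge1\},\qquad f=s_0\ind_B .
\]
Then $0<\mu(B^c)\le\sum_{i\ge1}\mu(R_0\ge i)=E(R_0)=1/2$, and $f$ is fair over $\sigma_T(R_0)$.

If $R_{-i}=2n_k$ for some $1\le i\le n_k$, then $f\circ T^t=0$ for $0\le t<n_k$. So for $n\le n_k$,
\[
\mu(S_n(f)=0)\ge1-(1-\varepsilon_k/n_k)^{n_k}\ge1-e^{-\varepsilon_k}\ge\varepsilon_k/2 .
\]
For $n_k\le n<n_{k+1}$ we deduce $\mu(S_n(f)=0)\ge\varepsilon_{k+1}/2\ge a_n$, and \eqref{main} follows as in Section 3.1.

Finally, for $t\ge1$ let $Y_t=s_t\ind_{\{R_j<t-j\text{ for all }1\le j<t\}}$. The sequence $(Y_t)_{t\ge1}$ is independent of $(f\circ T^j)_{j\le0}$. Moreover, $Y_t=f\circ T^t$ for all $t\ge n$ unless $R_{-i}\ge n+i$ for some $i\ge0$. Therefore
\[
\alpha(n)\le2\sum_{m\ge n}\mu(R_0\ge m),
\]
and this tends to zero because $E(R_0)<\infty$.\qed

\begin{remark}
Theorem A has not been used so far. If it is granted, the last example can be placed in any ergodic system of positive entropy, as proposed in \cite[Remark 4]{EV}. For $0<\theta<1$, replace $\varepsilon_k$ by $\theta\varepsilon_k$, also in \eqref{nk}, and let $s_j\in\{-1,0,1\}$ be symmetric with $\mu(s_j\ne0)=\theta$. The proof is unchanged, with $f$ now fair over $\sigma_T(R_0,|s_0|)$. Since $\mu(R_0=2n_k)\le\theta2^{-k-3}$, the entropy $H(R_0,s_0)$ tends to zero with $\theta$, so Theorem A applies for small $\theta$.
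\end{remark}

\begin{thebibliography}{99}
\bibitem{Bil} P. Billingsley, The Lindeberg--L\'evy theorem for martingales, \emph{Proc. Amer. Math. Soc.} 12 (1961).
\bibitem{dJR} A. del Junco and J. Rosenblatt, Counterexamples in ergodic theory and number theory, \emph{Math. Ann.} 245 (1979).
\bibitem{DS} L. E. Dubins and L. J. Savage, \emph{How to Gamble If You Must}, McGraw-Hill, 1965.
\bibitem{DV} O. Durieu and D. Voln\'y, Comparison between criteria leading to the weak invariance principle, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 44 (2008); arXiv:0805.3450.
\bibitem{EV} M. El Machkouri and D. Voln\'y, On the central and local limit theorem for martingale difference sequences, \emph{Stoch. Dyn.} 4 (2004); arXiv:math/0403008.
\bibitem{HH} T. S. Han and M. Hoshi, Interval algorithm for random number generation, \emph{IEEE Trans. Inform. Theory} 43 (1997).
\bibitem{HHPR} N. Harvey, A. E. Holroyd, Y. Peres and D. Romik, Universal finitary codes with exponential tails, \emph{Proc. London Math. Soc.} 94 (2007); arXiv:math/0502484.
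\bibitem{Ibr} I. A. Ibragimov, A central limit theorem for a class of dependent random variables, \emph{Theory Probab. Appl.} 8 (1963).
\bibitem{LV} E. Lesigne and D. Voln\'y, Large deviations for martingales, \emph{Stochastic Process. Appl.} 96 (2001).
\bibitem{Man} B. B. Mandelbrot, Renewal sets and random cutouts, \emph{Z. Wahrsch. Verw. Gebiete} 22 (1972).
\bibitem{Mesh} L. D. Meshalkin, A case of isomorphism of Bernoulli schemes, \emph{Dokl. Akad. Nauk SSSR} 128 (1959).
\bibitem{Petrov} V. V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.
\bibitem{Seward} B. Seward, Positive entropy actions of countable groups factor onto Bernoulli shifts, \emph{J. Amer. Math. Soc.} 33 (2020); arXiv:1804.05269.
\bibitem{Sinai} Ya. G. Sinai, A weak isomorphism of transformations with invariant measure, \emph{Dokl. Akad. Nauk SSSR} 147 (1962).
\bibitem{Thou} J.-P. Thouvenot, Quelques propri\'et\'es des syst\`emes dynamiques qui se d\'ecomposent en un produit de deux syst\`emes dont l'un est un sch\'ema de Bernoulli, \emph{Israel J. Math.} 21 (1975).
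\end{thebibliography}

\end{document}
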